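# Analytical proof of chaos in the Lü system with the classical parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the discussion on the equivalence of Lorenz-like systems, the Lü system with the parameters $\{a,b,c\}=\{36,3,20\}$ is regarded as chaotic on the basis of numerical experiments. In the present paper this is proved without computer assistance. It is shown that every sequence of left and right turns is realized by a bounded trajectory, and that the flow has positive topological entropy and a horseshoe. The proof uses differential inequalities and the rotation of trajectories around the $z$-axis.

## 1. Introduction

Leonov and Kuznetsov [1] compared the Lorenz [2], the Chen [3] and the Lü [4] systems. They argued that the formal reduction of the last two to the first does not remove the need for new methods. Their rigorous statements on chaos concern homoclinic trajectories, at parameters far from the classical ones, and systems modified near the saddle. The chaotic behavior at the classical parameters is quoted from numerical studies.

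In the present paper that behavior is established analytically for the unmodified Lü system.

## 2. Lorenz-like systems and the main result

Consider the generalized Lorenz system
$$\dot x=\sigma(y-x),\qquad \dot y=rx-dy-xz,\qquad \dot z=-bz+xy. \tag{1}$$
For $d=1$ it is the Lorenz system. For $\sigma=a$, $r=0$, $d=-c$ it is the Lü system, which with the classical parameters reads
$$\dot x=36(y-x),\qquad \dot y=20y-xz,\qquad \dot z=-3z+xy. \tag{2}$$

**Theorem.** *System (2) has a compact invariant set $\Lambda$ with the following properties.*

1. *Each trajectory in $\Lambda$ crosses the plane $z=20$ upwards, transversally and at uniformly bounded time intervals.*
2. *The signs of $x$ at these crossings define a continuous semiconjugacy of the return map onto the full shift on $\{+,-\}^{\mathbb Z}$.*

*In particular, the flow on $\Lambda$ has positive topological entropy.*

**Corollary.** *System (2), and every system (1) with sufficiently close parameters, has a horseshoe and infinitely many periodic orbits.*

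*Proof.* By the variational principle, $\Lambda$ carries an ergodic measure of positive entropy. By Ruelle's inequality and the negativity of the divergence, its Lyapunov exponents have the signs $(+,0,-)$. A $C^2$ flow with a compactly supported ergodic measure of positive entropy and only one zero exponent has a horseshoe [5]. Horseshoes persist under small perturbations. ∎

## 3. Recent results on chaos in the Lorenz, Chen, and Lü systems

1) For the Lorenz system, chaos at explicit parameters was proved with a computer in [6, 7]. A recent proof [8] avoids numerical integration, but checks a block of about 150,000 cells by machine. The analytical proofs in [9, 10] concern limiting ranges of parameters.

2) The substitution of [11] turns (2) into a time-reversed Lorenz system with negative $\sigma$ and $b$. The above results do not cover these parameters.

3) Proofs of Shilnikov chaos by undetermined coefficients were proposed for the Chen system [12] and later for the Lü system. That method was shown to be erroneous [13]. Homoclinic orbits exist for suitable parameters [14], including orbits twisted around the $z$-axis [15], but this does not determine the dynamics at a prescribed parameter point. We know of no earlier rigorous proof of chaos in (2).

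Our argument belongs to the family of shooting methods of Hastings and Troy [16] and of Leonov's Fishing principle [14]. The variable $u$ below comes from the Yudovich–Morioka–Shimizu normal form (see [15]). Return maps with several cusps, such as rotation around the $z$-axis produces, were described asymptotically in [17].

## 4. Analysis of the Lü system

### 4.1. Notation and elementary estimates

Divide $x,y$ by $\sqrt{60}$ and $z$ by $20$, and multiply $t$ by $16$. Put
$$R=\tfrac{45}{16},\quad \varepsilon=\tfrac3{16},\quad \kappa=\tfrac{23}{24},\quad w=z-1,\quad v=Rw,\quad \eta=x+\dot x,\quad u=z-\tfrac{x^2}{24},\quad P=xy.$$
Then $y=(5x+4\eta)/9$, $\dot y=\frac54(y-xz)$, and
$$\dot x=\eta-x,\qquad \dot\eta=-vx,\qquad \dot z=\varepsilon(P-z),\qquad \dot u=\varepsilon(\kappa x^2-u). \tag{3}$$
Hence
$$\frac{d(w^2)}{d\eta}=\frac2{15}\Big(\frac zx-y\Big),\qquad \frac{dx}{d\eta}=\frac{x-\eta}{vx}. \tag{4}$$
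From now on $r=x/\eta$ and $p=\dot x/x$, so that
$$\dot r=1-r+vr^2,\qquad \dot p=-(p^2+p+v).$$
All trajectories considered have $u>0$. By the symmetry $(x,\eta)\mapsto(-x,-\eta)$, we assume $x\ge0$ on any piece without sign changes of $x$.

The equilibria are the origin $O$ and the points $(x,\eta,z)=(\pm1,\pm1,1)$. At $E=(1,1,1)$ the only stable eigenvalue is $-\nu$ with $1.4<\nu<1.5$, and its eigenvector is $(-1,\nu-1,\nu(\nu-1)/R)$. Thus a nonconstant trajectory tending to $E$ eventually satisfies
$$(x-1)w<0,\qquad |w|<0.18|\eta-x|. \tag{5}$$

The function $Y=e^{t/2}x$ solves $\ddot Y+QY=0$ with $Q=v-\frac14$, so Sturm's comparison theorem applies. For constant $v>\frac14$ put
$$\delta=\arcsin\frac1{2\sqrt v},\qquad \tau_1(v)=\frac{2\delta}{\sqrt Q},\qquad \tau_2(v)=\frac{\pi/2-\delta}{\sqrt Q}.$$
The passage from a maximum of $x$ to $\eta=0$ then takes time $\tau_1$ and multiplies $x^2$ by $e^{-\tau_1}$. The passage from $(x,\eta)=(x_c,0)$ to $x=0$ takes time $\tau_2$ and ends with $|\eta|=\sqrt v\,e^{-\tau_2/2}x_c$.

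Suppose that $\eta\le0$ and $z\ge\zeta\ge1$ during a time $\tau$ preceding a zero of $x$. Then
$$z_{\rm end}\le e^{-\varepsilon\tau}\big(z+\alpha y_+^2\big)_{\rm start},\qquad \alpha=\frac{27}{360\zeta-215}. \tag{6}$$
Indeed, $y\le5x/9$, and differentiation shows that $e^{\varepsilon t}(z+\alpha y_+^2)$ does not increase.

An *excursion* is a maximal piece of a trajectory in $z\ge1$. A *zero* is a point of an excursion with $x=0$. Put $h=61/45$, $H=1.554$, and
$$D=\{z=1,\ |x|\le1,\ |\eta|\le\tfrac54,\ P<1\},$$
$$B=\{x=0,\ 1\le z\le h,\ |\eta|\le\tfrac54\},\qquad B^\circ=\{x=0,\ 1\le z<h,\ |\eta|<\tfrac54\}.$$
Let $\Sigma_+\subset D$ consist of the points with $\eta>0.28$, $r\ge0.8$, and the points with $\eta\ge0.4$, $r\ge0.73$. Let $\Sigma_-$ be its mirror image.

We shall show that any path in $D$ from $\Sigma_-$ to $\Sigma_+$ contains two pieces, each of which returns to $D$ as a path of the same kind.

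### 4.2. Passage to the first zero

A *descending arc* starts at a maximum of $x$ in $z>1$ and continues until $x=0$ or $z=1$. On it $x$ decreases, and $\dot z=0$ implies $\ddot z<0$.

**Lemma 1.** *A trajectory from $D$ either tends to $O$ within $z<1$, or returns to $z=1$ transversally. In the second case it first enters, up to symmetry, the cone $0\le x\le\eta$ with $\eta\le\frac54$. After the return, $x$ increases to a maximum greater than $1$. The following descending arc ends in finite time, at a zero or transversally on $z=1$. If $\eta_u$ is the value of $\eta$ at the return, then up to the end of this arc*
$$x\le\eta_u,\qquad\text{and}\qquad w^2\le\tfrac{14}{135}\eta_u^2\ \text{ while }\eta\ge0. \tag{7}$$

*Proof.* In $z<1$ the cone is positively invariant, and $x,\eta,P$ increase in it. Outside the cone and its mirror image, $x$ decreases, $\eta$ increases and $P<x^2\le1$. So a trajectory either enters one of the cones with $|\eta|\le\frac54$, or tends to $O$.

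In the cone it cannot stay in $z<1$, since it would tend to $E$ contrary to (5). Since $P$ increases, $P>1$ at the return.

While $x\le1<z$, the equality $\dot z=0$ would give $\dot y\ge0$, $\dot x>0$ and $\ddot z>0$. So $z$ and $x$ increase until $x>1$. Then $P>1$, and hence $z>1$, until the maximum of $x$. By (5), both this maximum and the end of the descending arc are reached in finite time. Finally, $\eta$ decreases, so (7) follows from (4). ∎

Let $W\subset D$ be the set of points of the first kind. Then $D\setminus W$ is the union of disjoint relatively open sets $D_\pm\supset\Sigma_\pm$, defined by the sign of $x$ at the return.

**Lemma 2.** *Consider a point with $\eta<0$ on a descending arc.*

*(a) If $z\le H$ on the arc up to this point, then $\eta>-\frac54$. If, in addition, the point is a zero, it lies in $B^\circ$.*

*(b) If $\eta\le-\frac54$ at this point, then $z>1.27$ there.*

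*Proof.* (a) Here $v\le25/16$. Let $x_c$ be the value of $x$ at $\eta=0$. By (4), for $\eta\ge0$ the graph $x(\eta)$ lies above the graph $\tilde x(\eta)$ through $x_c$ for $v\equiv25/16$. For the latter, $\tau_1=0.7184\ldots$, and the maximum $\tilde x=\eta=m$ satisfies $m^2=e^{\tau_1}x_c^2$. Moreover,
$$\int_0^m\tilde x\,d\eta=\tfrac12\big((1+v)m^2-vx_c^2\big),\qquad \int_0^m\frac{d\eta}{\tilde x}=v\tau_1 .$$
Integrating the first equation of (4) gives $1.4818x_c^2\le7.5(H-1)^2+1.1226H$, so $x_c^2<2.731$.

Since $\tau_2(25/16)>1.0119$, comparison for $\eta\le0$ gives $|\eta|\le0.7537x_c<\frac54$.

Suppose that $z\ge h$ at the zero. Apply (6) from $\eta=0$, where $y^2<0.843$. If $z\ge h$ there, take $\zeta=h$ to get $z_{\rm end}\le0.8272(1.554+0.0835)<h$. Otherwise take $\zeta=1$ to get $z_{\rm end}<1.26$. Both are contradictions.

(b) Suppose $z\le1.27$, and follow the arc backwards. Put $V=-\dot x$. Then
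$$\frac{dV}{dx}=1-\frac{vx}V,\qquad \frac{du}{dx}=\frac{\varepsilon(u-\kappa x^2)}V. \tag{8}$$
While $u\le1.42$ and $\kappa x^2\le1.42$, we have $v<1.36$ and $V\ge1.25+x-0.55x^2$. Hence $1/V\le\max(0.8-0.35x,\,0.625)$, and $u$ gains less than $0.147$. For larger $x$ it cannot increase. So $u<1.42$ on the whole preceding arc.

The function $K=y^2-x^2+\frac{20}3w^2$ is nonnegative at the start of the arc, and
$$\dot K=\tfrac52\big[(x-y)(1.8x-y)-wz\big].$$
On $K=-\frac38$ the bracket exceeds $0.4(x^2-y^2)-wz=\frac53(w-0.3)^2$. Thus $K\ge-\frac38$.

By (a), the maximum of $z$ on the preceding arc exceeds $H$. At that maximum $0<y\le z/x$ and $x^2>X:=24(w-0.42)$. Therefore
$$X-(1+w)^2/X-\tfrac{20}3w^2-\tfrac38<0 .$$
The left side is concave in $w$ and positive at $w=0.554$ and $w=3$. So $w>3$, and the initial value $m$ of $x$ satisfies $m^2>61$.

Now $v\le0.137m^2$, so $x\ge m(1-0.07m^2t^2)$. The given point has $x^2<24z<31$, so it is not reached before $t=2/m$. By that time $u$ has increased by more than $2$, by (3). This contradicts $0<u<1.42$. ∎

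### 4.3. Motion after a zero

Let a trajectory start at $t=0$ from a zero with coordinates $z_0$ and $\eta_0>0$.

**Lemma 3.** *Let $z_0>1.27$. Then, in finite time and with $z>1$ until then, the trajectory reaches either the next zero or $D$. If $\eta_0\le\frac54$, then $P<1$ on this piece.*

*Proof.* We claim that, while $x\le1\le\eta$,
$$w>0.24\big(\min(\eta,1.1)-x\big). \tag{9}$$
Consider the derivative of the difference of the two sides at a point of equality. For $\eta\ge1.1$ it is at least $0.027-\frac{31}{300}x+\frac5{48}x^2>0$. For $\eta\le1.1$ it equals $\varepsilon(P-1)+(\eta-x)(0.195+0.162x)$. This is positive, since $1-P\le(\eta-x)(1+5x/9)$. The claim follows.

If $x$ passes $1$, then $u>\kappa$, and hence $z>1$, as long as $x\ge1$. So $z=1$ can be reached only with $x,\eta<1$, and then $\eta>-\frac54$ by Lemma 2(b). An infinite piece would tend to $E$, which (5) and (9) exclude.

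For $\eta_0\le\frac54$, inequality (9) gives $v>(\eta-x)/2$ on the curve $\eta+x^2/4=\frac54$, $\eta\ge1$. So $\eta+x^2/4<\frac54$ for $t>0$ while $\eta\ge1$, and $P<1$ follows. ∎

**Lemma 4.** *Let the zero lie in $B$, and let $P<1$ until the trajectory reaches $z=1$. Then there is no further zero and the end point lies in $D$. It lies in $\Sigma_+$ in each of the following cases:*

*(i) $z_0=h$ and $\eta_0\ge0.421$;*

*(ii) $z_0>1.27$ and $\eta_0=\frac54$;*

*(iii) $P=0.98$ at some moment.*

*Proof.* Here $z$ decreases. Let $t_0$ be the first moment with $v\le\frac14$. On $[0,t_0]$ the function $Y$ is concave while it is positive, so $P\le\eta_0^2e^{-t}t(7t+4)/9$. Hence
$$e^{\varepsilon t}z\le h+\varepsilon\eta_0^2J(t),\qquad J(t)=\tfrac19\int_0^te^{-13s/16}s(7s+4)\,ds. \tag{10}$$

The function $f=e^{\varepsilon t}+e^{-5t/16}/R-h-\frac{25}{16}\varepsilon J$ is nonnegative for $t\ge0$. Indeed, $f(0)=0$. The function $e^{13t/16}f'$ has a positive third derivative, is negative at $-\infty$ and is positive at $0$. So it has at most two positive zeros. The only local minimum of $f$ lies in $(2.25,2.3)$, where $f>0.002$.

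It follows that $v\le\max(e^{-t/2},\frac14)$. With $\theta=1-e^{-t/2}$, the equations for $r$ and $\ln\eta$ give
$$1-e^{-t}\le r\le2\theta,\qquad \eta\ge\eta_0e^{-2\theta^2}\ \text{ for } t\le2\ln4. \tag{11}$$
So there is no further zero. Also $x<1$, because $P<1$.

Next we show that $\eta_0\ge0.421$ implies $\eta>0.28$ at the end.

*Let $\eta_0\le0.59$.* Then $x\le\eta_0(1-e^{-t})$ gives $P\le0.185t$. Substitution in the equations gives successively $v\le(1-t/2)(1-t/5)$ and $r\le t-t^2/4$. The second bound uses $t(1-t/5)(1-t/4)^2<\frac12$ on $[0,2]$. Hence $\int vr\,dt\le61/150$, and $\eta\ge0.6658\eta_0>0.28$.

*Let $\eta_0\ge0.59$*, and put $g=(4\eta_0/5)^2$. By concavity in $\theta$, we have $R(he^{-\varepsilon t}-1)\le1.13-1.97\theta$. So (10) gives $v\le g(1-\theta)+(1-g)(1.13-1.97\theta)$ on $[0,t_0]$, and
$$\theta(t_0)\le\theta_0:=\frac{0.88-0.13g}{1.97-0.97g}.$$
The function $\ln\eta_0-2\theta_0^2$ is concave in $g$. Its values at the endpoints and (11) give $\eta(t_0)\ge0.36$. By (4) and $x\le2\eta$, a further decrease of $\eta$ to $0.28$ would lower $w^2$ by at least
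$$\frac2{15}\int_{0.28}^{0.36}\Big(\frac1{2\eta}-\frac{14\eta}9\Big)d\eta>0.011.$$
This exceeds $w(t_0)^2\le(4/45)^2$, so $\eta>0.28$.

In all three cases $\eta_0\ge0.421$. If the total time $T$ is at least $\ln5$, then $r\ge0.8$ at the end and we are done. This covers (i), where $T\ge\varepsilon^{-1}\ln h>\ln5$.

If $T<\ln5$, then $\eta\ge0.54\eta_0>0.4$ in cases (ii) and (iii), and it remains to show $r\ge0.73$. In case (ii), $T>1.27$ and $P\ge0.2(1-e^{-t})$. So $e^{\varepsilon T}\ge1.29$ and $r\ge1-e^{-T}>0.73$. In case (iii), $P=0.98$ and $\eta\le\frac54$ force $r>0.73$, and this inequality persists. ∎

### 4.4. Lower estimate of the amplitude

**Lemma 5.** *If the first or second zero in the first excursion of a trajectory from $D\setminus W$ has $z=h$, then $|\eta|>0.421$ at this zero.*

*Proof.* Suppose not. Use backward time $\tau$ from this zero and write $x=e^{\tau/2}Y$.

*Step 1: there is an earlier zero.* Let $A''+(\frac34+\frac58\tau)A=0$, $A(0)=0$, $A'(0)=1$. The power series
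$$A=\tau-\tfrac18\tau^3-\tfrac5{96}\tau^4+\tfrac3{640}\tau^5+\tfrac1{256}\tau^6+\cdots$$
gives $A(1.35)\approx0.9180$, $A'(1.35)\approx0.005$, $A(2.5)\approx0.0253$ and $A'(2.5)\approx-1.287$. By concavity, on its first arch
$$A\le\min\big(\tau,\ 0.919,\ 1.29(2.52-\tau)\big).$$
Integrating this bound gives $I(\tau):=\int_0^\tau e^{13s/16}A^2ds\le\min(0.87\tau^2,\,3.8)$.

While $x\ne0$ and $z\ge h+2\tau/9$, Sturm's theorem gives $Y\le0.421A$. Hence $z\ge u\ge e^{\varepsilon\tau}(h-0.0319I)$. The function $h-(h+2\tau/9)e^{-\varepsilon\tau}$ increases, its ratio to $\tau^2$ decreases, and it exceeds $0.126$ at $\tau=2.1$. So it exceeds $0.0319I$, and the inequality $z\ge h+2\tau/9$ persists.

Thus there is an earlier zero at some $T\le2.52$, with
$$z(T)\ge1.234e^{\varepsilon T}. \tag{12}$$
For the first zero this is already a contradiction. Otherwise $T$ corresponds to the first zero.

*Step 2: the preceding maximum of $z$.* Let $\tau_*$ be the first moment with $P=z$, and put $M=z(\tau_*)$. Before $\tau_*$, $Q$ increases, so $Y^2+Y'^2/Q$ does not increase (Sonin's argument). After the first maximum of $Y$ we therefore have
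$$\mathcal A:=x^2+(\eta-x/2)^2/Q\le0.15e^\tau .$$
On $[0,T]$, before this maximum, $P\le\frac79x^2$. After it $P\le\mathcal A$, because $z\le he^{\varepsilon\tau}+x^2/24$ gives $Q<\frac92$. In both cases $P\le0.15e^\tau<h+2\tau/9$. So $\tau_*>T$.

Since $T\ge\pi/\sqrt{Q(T)}$, inequality (12) forces $z(T)>1.84$. For $T\le\tau\le\tau_*$, while $\eta\le0\le x$, we have $y_+^2\le5z/9$. Then (6) gives
$$z\ge z(T)e^{\varepsilon(\tau-T)}/1.034\ge1.193e^{\varepsilon\tau}. \tag{13}$$

Suppose $\eta(\tau_*)\le0$. Then $\tau_*\le T+\tau_2(v(T))<3.33$, since $\tau_2(v(T))<0.86$ always, and $\tau_2(v(T))<0.81$ for $T\ge2.45$ by (12). So $\mathcal A/z<1.89$ at $\tau_*$. But $P=z$ gives $x^2\ge1.8z$. Hence $z<2.33$ and $\mathcal A/z\ge1.8\big(1+\frac1{4Q}\big)>1.92$, a contradiction.

Thus $\eta(\tau_*)>0$. Also $M>2.05$: otherwise the passage to $\eta=0$ takes more than $0.775$, and (13) gives $z>2.05$.

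*Step 3: the start of the excursion.* At $\tau_*$ we have $p>-1$ and $x^2\le1.8M$. We claim that, backwards from $\tau_*$ and while $p\le\frac32$,
$$z\ge M\varphi(p),\qquad \varphi(p)=0.89-0.17p-0.06p^2\ge\tfrac12 .$$
As long as this holds, $dp/d\tau\ge\Delta_0:=p^2+p+R(2.05\varphi-1)>2.318$. So $x^2\le1.8Me^{1/2.318}<2.78M$. At a point of equality,
$$\frac1M\frac{d(z-M\varphi)}{d\tau}\ge|\varphi'|\Delta_0-\varepsilon\big(2.78(1+\tfrac49p)-\varphi\big).$$
Up to rounding, the right side is $0.040+0.018p+0.102p^2+0.078p^3$, which exceeds $0.03$ on $[-1,\frac32]$. The claim follows.

So $p$ passes $\frac32$ while $z>1$, and the excursion starts with $r<\frac25$. In $z<1$ we have $\dot r\ge1-r-Rr^2$, which is positive on $[0,\frac25]$. Lemma 1 then gives
$$\eta_u\le\frac54\exp\int_0^{2/5}\frac{Rr\,dr}{1-r-Rr^2}<2.2 .$$
By (7), $(M-1)^2<0.51$, a contradiction. ∎

### 4.5. Comparison curves

Put $S=x^2$. Then
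$$\dot S=2pS,\qquad \dot p=-\Delta,\qquad \dot u=F,$$
where $\Delta=p^2+p+R(u+S/24-1)$ and $F=\varepsilon(\kappa S-u)$. Consider the following curves, with $0\le q\le\ell$.

| | $\ell$ | $p$ | $u$ | $S$ |
|---|---|---|---|---|
| $U_1$ | $.4$ | $.645-.95q^2$ | $.603+q^2$ | $.63+3.3q+4.4q^2$ |
| $U_2$ | $.493$ | $.493-q$ | $.763+.91q-.28q^2$ | $2.654+7.15q-9.7q^2+3.35q^3$ |
| $U_3$ | $1$ | $-q$ | $1.144+.615q-.33q^2+.037q^3$ | $4.23-4.5q^2+2.3q^3$ |
| $L_1$ | $1.25$ | $1.25-q$ | $1.31q-.21q^2$ | $19.45q-10.6q^2+1.5q^3$ |
| $L_2$ | $1$ | $-q$ | $1.309+.772q-.242q^2$ | $10.67-5.05q^2+1.8q^3$ |
| $L_3$ | $1$ | $-1-q$ | $1.839+.296q-.185q^2+.04q^3$ | $7.42-4.77q+.65q^2+.22q^3$ |

Write each curve as $u=\hat u(p)$, together with $S=\hat S(u)$ if $p>0$ and $S=\hat S(p)$ if $p<0$. A point is *below* the curve if $u\le\hat u$ and $S\le\hat S$. It is *above* the curve if both inequalities are reversed.

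*Within the range of a curve, trajectories stay below $U_i$ and above $L_i$.* To see this, consider the derivatives
$$\begin{aligned}(u-\hat u(p))^{\cdot}&=F+\hat u'\Delta,\\ (S-\hat S(u))^{\cdot}&=2pS-\hat S'F,\\ (S-\hat S(p))^{\cdot}&=2pS+\hat S'\Delta.\end{aligned}$$
The first increases with $S$, since $|\hat u'|<23/15$. The second increases with $p$. The third is nondecreasing in $u$, since $\hat S'(p)\ge0$. So it suffices to check their signs on the curve itself.

With primes now denoting $d/dq$, these signs are opposite to those of
$$G_1=u'\Delta+p'F,\qquad G_2=\begin{cases}S'F-2pSu',&p>0,\\ S'\Delta+2pSp',&p<0.\end{cases}$$
Expanding and rounding downwards gives the following lower bounds for $G_j$ on $U_i$ and for $-G_j$ on $L_i$. All are positive for $0<q\le\ell$.

| | $j=1$ | $j=2$ |
|---|---|---|
| $U_1$ | $2q(.018-.177q+.579q^2)$ | $q(.332-1.306q-3.651q^2+12.54q^3+16.72q^4)$ |
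| $U_2$ | $.012-.043q+.059q^2$ | $.005+1.37q-7.655q^2+14.272q^3-9.857q^4+2.297q^5$ |
| $U_3$ | $.008-.031q+.084q^2+.205q^3-.298q^4+.041q^5$ | $q(.353-.353q+.134q^2-1.906q^3+2.577q^4)$ |
| $L_1$ | $q(.021+.26q-.311q^2+.073q^3)$ | $q(.499-.932q+.743q^2-.302q^3+.047q^4)$ |
| $L_2$ | $.035-.024q-.085q^2+.028q^3+.102q^4$ | $q(.066+.384q+1.023q^2-1.14q^4)$ |
| $L_3$ | $.032-.095q+.07q^2+.043q^3-.016q^4-.017q^5$ | $.563-3.424q+7.104q^2-2.644q^3-.987q^4-.092q^5$ |

Call an excursion *small* if it has no zero or its first zero lies in $B^\circ$.

**Lemma 6.** *The first excursion of a trajectory from $\Sigma_\pm$ is small.*

*Proof.* By Lemma 2(a), it suffices to show $z\le H$ on the first descending arc. If $\eta_u\le1.6$, this follows from (7) for $\eta\ge0$, and from $P\le\frac59x^2<H$ for $\eta\le0$.

So let $\eta_u>1.6$, and let $z_m$ be the minimum of $z$ before the excursion. We claim that
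$$0.63\le z_m<0.895. \tag{14}$$

If $z_m\ge0.895$, then $r\ge0.73$ until the excursion. By (4),
$$w^2\big|_{\eta=1.27}\ge\frac2{15}\int_{1.27}^{1.6}\Big(0.85\eta-\frac{1.37}\eta\Big)d\eta>0.105^2,$$
a contradiction.

For the lower bound, use $\eta$ as the independent variable and consider the curve
$$\eta=0.28+0.88q^2,\qquad \hat x=0.07+0.55\eta,\qquad \hat w=0.37(2q-q^2),\qquad 0\le q\le1.$$
The inequalities $x\ge\hat x$ and $|w|\le\hat w$ hold initially. By (4), they persist if, on the curve $x=\hat x$, $z=1-\hat w$, both
$$\eta-\hat x-0.55R\hat w\hat x\qquad\text{and}\qquad 15\hat w\hat w'\hat x-\eta'(z-P)$$
are positive. These expressions are bounded below, respectively, by the positive polynomials
$$.056-.257q+.524q^2-.555q^3+.277q^4,$$
$$q(.178-1.458q+4.716q^2-5.964q^3+2.55q^4).$$
For $\eta\ge1.16$ we have $x\ge0.708$ and $P>0.63$. This proves (14).

Until the maximum of $x$, we have $p\le\max(0.37,p_*)$, where $p_*>0$ solves $p_*^2+p_*=R(1-z_m)$. At the minimum of $z$, the equality $x^2(1+4p/9)=z_m$ gives $u\le z_m/1.033<0.867$.

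Since $\ddot u=-\varepsilon\dot u+2\varepsilon\kappa x\dot x$, the function $u$ first decreases and then, once it has turned, increases until the maximum of $x$. It does turn, because $x>1$ at that maximum. At its minimum $u_m$ we have
$$\kappa S=u_m=\kappa z>0.603,\qquad u_m\le z_m/1.033<0.867.$$
On the part of $U_1\cup U_2$ with $u\le0.867$, we have $F>0$, $p>0.37$ and $p^2+p>R(1-1.033u)$. So at the minimum of $u$ the trajectory is below this curve.

At the maximum of $x$ we therefore have $u<1.144$ and $S<4.23$. The trajectory then stays below $U_3$, on which $u+S/24<1.552$. For $\eta\le0$ we have $S\le2.03$ and $P<H$. ∎

### 4.6. The separatrix of the origin

**Lemma 7.** *The first excursion of a separatrix of $O$ has at least two zeros, and the first two lie outside $B$.*

*Proof. The first zero.* As $t\to-\infty$, we have $u/(\frac54-p)\to46/35>1.31$ and $S/u\to344/23>19.45/1.31$. So the separatrix lies above $L_1$, $L_2$ and $L_3$. At $p=-2$ it has $S\ge3.52$ and $u\ge1.99$.

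Put $x_1=\sqrt{1.99/\kappa}$. From this moment until $x=0$, equations (8) preserve the inequalities
$$V\ge\hat V:=3.1+x-0.35x^2,$$
$$u\ge1.99-\varepsilon\int_{\min(x,x_1)}^{x_1}(1.99-\kappa s^2)(0.323-0.04s)\,ds .$$
For the second, note that $1/\hat V<0.323-0.04x$ on $[0,x_1]$ by convexity. In turn, the second inequality implies $u\ge1.88+0.07\min(x,x_1)$. This gives $v>0.7\hat V$, which preserves the first.

Thus the first zero has $z\ge1.88$ and $|\eta|\ge3.1$.

*The second zero.* Count time from the first zero and put $Z=e^{\varepsilon t}z$. Define
$$x_\omega=3.1e^{-t/2}\frac{\sin\omega t}\omega,\qquad P_\omega=x_\omega\big(x_\omega+\tfrac49\dot x_\omega\big),\qquad \dot z_\omega=\varepsilon(P_\omega-z_\omega),$$
for the two choices $(\omega,z_\omega(0))=(1.56,\,1.88)$ and $(1.77,\,1.954)$. Both functions $P_\omega$ are positive and log-concave on $(0,1.3]$. Elementary integration gives
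$$e^{1.3\varepsilon}z_\omega(1.3)>2.205$$
in both cases.

Moreover, $z_\omega\ge1.7$ on $[0,1.3]$. For $\omega=1.77$ we have $P_\omega<1.7$, so $z_\omega$ decreases from $1.954$ to $z_\omega(1.3)>1.7$. For $\omega=1.56$ the bound is clear on $[0,0.5]$, and $P_\omega(0.5)>1.7$. A later drop below $1.7$ could not be reversed, because $P_\omega$ is unimodal.

By Sturm's theorem, on $[0,1.3]$ we have $P\ge P_{1.56}$ until $z$ first reaches $1.954$, and $P\ge P_{1.77}$ until $Z$ first reaches $2.2$. Hence $z\ge z_{1.56}$ before the first of these moments, and $z\ge z_{1.77}$ between them. So $Z$ reaches $2.2$ by the time $1.3$, with $z\ge1.7$ until then. Afterwards $Z$ increases while $y>0$.

If $\eta$ falls below $-\frac54$ before the next zero, Lemma 2(b) shows that this zero exists and lies outside $B$.

Otherwise, the final stage $y\le0$ lasts at most $\ln1.8$, and $P\ge-5/36$ on it. So this stage lowers $z$ by less than $0.016$ in addition to the exponential decay. Therefore
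$$z\ge\min\big(1.7,\ 2.2e^{-\varepsilon t}-0.016\big),\qquad Q\ge1.718-0.83(t-1.3)_+ .$$
The mean of the last bound over $[0,2.5]$ with the weight $\sin^2(\pi t/2.5)$ exceeds $1.583>(\pi/2.5)^2$. By the Rayleigh principle, $Y$ vanishes at some $t\in(0,2.5]$. At this zero $z>1.36>h$. ∎

### 4.7. Proof of the theorem

Let $N$ be the set of points of $D\setminus W$ whose first excursion has the following properties:

- it is not small;
- if it has a second zero, then this zero lies in $B$, and $P\le0.98$ from there to the end of the excursion.

By Lemmas 2–4, such an excursion has at most two zeros and ends transversally in $D$. So the return map $\Pi:N\to D$ and the return time are continuous.

*The set $N$ is compact.* By Lemmas 1–3, the violation of either property is an open condition in $D\setminus W$. Trajectories from points of $D\setminus W$ near $W$ pass near $O$ and follow a separatrix. By Lemma 7, such points are not in $N$.

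It remains to consider points of $D$ near $\overline D\setminus D$. On the latter set $P=1$ and $0.74<r\le1$. So nearby points of $D$ lie in $\Sigma_\pm$, and by Lemma 6 they are not in $N$.

*The covering property.* Call a path $\gamma:[0,1]\to D$ *admissible of sign* $\pm$ if
$$\gamma(0)\in W,\qquad \gamma((0,1])\subset D_\pm,\qquad \gamma(1)\in\Sigma_\pm .$$
Any path in $D$ from $\Sigma_-$ to $\Sigma_+$ meets $W$. Hence it contains admissible paths of both signs. One such path is the segment $x=0.8\eta$, $|\eta|\le0.5$.

Let $\gamma$ be admissible, say of sign $+$. For small $s>0$, the first zero of $\gamma(s)$ lies outside $B$, by Lemma 7. Let $(0,s_1)$ be the maximal interval with this property.

By Lemmas 1, 2(b) and 6, the first zero of $\gamma(s_1)$ lies in $B\setminus B^\circ$ and has $z>1.27$. By Lemmas 3 and 5, case (i) or (ii) of Lemma 4 applies. So there is no second zero, $\gamma(s_1)\in N$, and
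$$\Pi\gamma(s_1)\in\Sigma_- .$$

Let $[s_0,s_1]$ be the maximal interval ending at $s_1$ that $\gamma$ maps into $N$. Then $s_0>0$. The excursion of $\gamma(s_0)$ has a second zero, and either this zero lies in $B\setminus B^\circ$, or $P$ attains $0.98$ after it. Otherwise the interval could be extended to the left. By Lemmas 2(b) and 5, one of the cases of Lemma 4 applies. Since $x$ has now changed sign twice,
$$\Pi\gamma(s_0)\in\Sigma_+ .$$

Thus $\Pi\gamma|_{[s_0,s_1]}$ joins $\Sigma_+$ to $\Sigma_-$ and contains admissible paths of both signs.

*Symbolic dynamics.* Iterating the covering property gives nested compact intervals. So, for every sequence of signs $(e_n)_{n\ge0}$, there is a point $\xi$ with $\Pi^n\xi\in N\cap D_{e_n}$ for all $n$.

The sets $N\cap D_\pm$ are compact and disjoint, and $\Pi$ is injective. Hence the maximal invariant subset of $N$ is compact, and the itinerary maps it continuously onto $\{+,-\}^{\mathbb Z}$.

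Let $\Lambda$ be the union of the trajectories through this subset. Each return contains exactly one upward crossing of the plane, and this crossing is transversal. The return time is bounded by some $T_*$. So $\Lambda$ is compact, and the entropy of the flow on it is at least $(\ln2)/T_*$. ∎

## 5. Conclusion

The behavior of the Lü system with the classical parameters has been studied by differential inequalities, without numerical integration.

1) The system realizes all left–right itineraries and has positive topological entropy and a horseshoe. Positive entropy and the horseshoe persist in the generalized Lorenz system (1) with nearby parameters.

2) Entropy does not depend on the direction of time. So, by the substitution of [11], the Lorenz equations with $\sigma=-9/5$, $r=0$, $b=-3/20$ also have a chaotic compact invariant set. Here a result passes from the Lü system to the Lorenz equations, which supports the position taken in [1].

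3) The set $\Lambda$ is not claimed to be an attractor, and the estimates above do not cover the Chen system with the parameters $\{35,3,28\}$.
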